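\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}

\title[A short proof of the Schauder estimate for cavity flows]{A short proof of the Schauder estimate in large scale for compressible planar cavity flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we give a short and self-contained proof of two theorems of C.~Zhang on planar compressible cavity flows with fast-decaying vorticity: the Schauder estimate in large scale, and the growth law $h(s)=s^{\frac12+o(1)}$ for the cavity. The original proof obtains compactness from several Harnack principles for the nonlinear problem. We use none. We show that the upper and lower blow-down limits agree inside the fluid by a crossing argument in a square, and that they agree on the boundary by the mean value inequality.
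\end{abstract}
\maketitle
2020 {\bf MSC.} 76B10, 35R35, 35B40, 35D40.

\section{Introduction}
A steady stream that separates from an obstacle leaves behind a cavity, bounded by free stream lines of constant pressure. In Kirchhoff's explicit flow past a plate \cite{K1869}, the cavity widens like a parabola. Planar irrotational cavity flows past more general obstacles were constructed by Leray \cite{L35} for incompressible fluids and by Berg \cite{B62} for compressible ones. Alt-Caffarelli-Friedman \cite{ACF85} treated compressible flows with axial symmetry.

Without an explicit formula, the shape of the free boundary at infinity is harder to find. For incompressible axially symmetric cavities it was derived under an ansatz by Levinson \cite{L46}, and rigorously by Li-Lin-Weiss-Xie \cite{LLWX26}. Feldman-Kim \cite{FK26} obtained far-field expansions for the exterior one-phase Bernoulli problem.

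For planar flows that are both compressible and rotational, Zhang \cite{Z26} recently proved a Schauder estimate in large scale, and deduced that the height of the cavity is $s^{\frac12+o(1)}$ at distance $s$. We know of no other proof of these results. The purpose of this paper is to prove both of them, under the same hypotheses, by a shorter and more elementary argument. No result of \cite{Z26} is used.

\subsection{Problem formulation}
By symmetry, only the upper half of the flow is considered. It fills the region $\Gamma^+$ above the continuous curve
\[
\Gamma:\quad x_2=0\ \ (x_1\le -L),\qquad x_2=N(x_1)\ \ (-L\le x_1\le0),\qquad x_2=h(x_1)\ \ (x_1\ge0).
\]
The nose $N$ and the free boundary $h$ are non-decreasing, and $h(0)=N(0)>0$. Let $\B$ be the Bernoulli function, and let $g(T,z)>0$ be the inverse of the density, as a function of $T=|\nabla\psi|^2$ and $z=\psi$. The stream function $\psi\in C^2(\Gamma^+)\cap C(\overline{\Gamma^+})$, extended by zero below $\Gamma$, solves
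\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\E[\psi]:=\nabla\cdot\Big(g(|\nabla\psi|^2,\psi)\nabla\psi\Big)-\frac{\B'(\psi)}{g(|\nabla\psi|^2,\psi)}=0,\quad\psi>0&&\mbox{in }\Gamma^+,\\
&\psi=0&&\mbox{on }\Gamma,\\
&|\nabla\psi|=\Lambda&&\mbox{on }\Gamma\cap\{x_1>0\}.
\end{aligned}\right.
\end{equation}
The last condition may hold classically or in the viscosity sense of \cite{D11}. Solutions are always sub-sonic, that is, $|\nabla\psi|<Q_{sound}$. They are compared with the following reference flow.

\begin{definition}\label{def:shear}
A shear flow is a continuous function $\Psi(x_2)$ that vanishes for $x_2\le0$, solves $\E[\Psi]=0$ for $x_2>0$, and satisfies
\[
\Psi'(0+)=\Lambda,\qquad 0<\inf_{\R_+}\Psi'\le\sup_{\R_+}\Psi'<Q_{sound}.
\]
We write $\Psi^{-1}$ for the inverse of its restriction to $[0,\infty)$.
\end{definition}

\begin{definition}\label{def:flat}
We call $\psi$ an $(\epsilon,R)$-flat solution if it solves \eqref{eq:main} in $[-R,R]^2$ and
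\[
\Psi(x_2-\epsilon R)\le\psi(x)\le\Psi(x_2)\quad\mbox{in }[-R,R]^2 .
\]
We call it asymptotically flat if it is $(\epsilon_R,R)$-flat for all large $R$, with $\epsilon_R\to0$.
\end{definition}

\subsection{Main results}
Set $F(T,z):=T\,g(T,z)^2$. The standing assumptions are those of \cite{Z26}.
\begin{itemize}
\item[(A1)] The enthalpy $\mathfrak h(\rho)$ is twice differentiable for $\rho>0$.
\item[(A2)] The Bernoulli law $\frac12F(T,z)+\mathfrak h\big(1/g(T,z)\big)=\B(z)$ holds.
\item[(A3)] A shear flow $\Psi$ exists.
\item[(A4)] $F_T\ge C^{-1}$ on $[0,Q_{sound}^2)\times[0,\infty)$.
\item[(A5)] $g\in C^2$, and $|D^2g|\le C$ on $[0,T_0]\times[0,\infty)$, where $\sup(\Psi')^2<T_0<Q_{sound}^2$.
\item[(A6)] $2\B(0)=F(\Lambda^2,0)$, and $z\B'(z)\to0$ as $z\to\infty$. For some $V\in(0,Q_{sound})$, one has $F(T,z)\to2\B(+\infty)>0$ as $(T,z)\to(V^2,+\infty)$.
\end{itemize}
(In \cite{Z26} the range of $T$ in (A5) is written $[0,L^2]$; we only ask that it cover the shear flow. The limit in (A6) is printed there with $T\to V$ and used with $T\to V^2$.) A constant is called uniform if it depends only on these data. By Lemma~\ref{lem:shear} below, we may define
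\[
\mu:=\Big(\frac{g(V^2,+\infty)}{g(V^2,+\infty)+2V^2g_T(V^2,+\infty)}\Big)^{1/2},\qquad
\sigma(y):=\operatorname{Re}\sqrt{y_1+i\mu y_2}.
\]
The first result is the Schauder estimate in large scale, \cite[Theorem 1.1]{Z26}.

\begin{theorem}\label{thm:schauder}
There is a uniform constant $K$, and for each $\delta>0$ there is $\overline\epsilon(\delta)>0$, with the following property. Let $\psi$ be an $(\epsilon,R)$-flat solution with $\epsilon\le\overline\epsilon(\delta)$ and $\epsilon R\ge\big(1+N(0)\big)/\overline\epsilon(\delta)$, and put
\[
v_R(y)=\frac{\Psi^{-1}(\psi(Ry))-Ry_2}{\epsilon R}.
\]
Then, for some $A_R\in[-K,0]$,
\begin{equation}\label{eq:schauder}
\big|v_R(y)-A_R\,\sigma(y)\big|\le K\,|A_R|\,\sigma(y)\,|y|+\delta\quad\mbox{in }B_{1/2}\cap\{\psi(Ry)>0\}.
\end{equation}
\end{theorem}

The second is the growth rate of the cavity, \cite[Theorem 1.2]{Z26}.

\begin{theorem}\label{thm:growth}
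If $\psi$ is asymptotically flat and $h$ is strictly increasing, then
\[
\lim_{\substack{s,t\to\infty\\ \frac12\le\frac st\le2}}\frac{h(s)/h(t)}{\sqrt{s/t}}=1 .
\]
In particular, for each $\delta>0$ one has $s^{\frac12-\delta}\le h(s)\le s^{\frac12+\delta}$ for all large $s$.
\end{theorem}

\subsection{Key ideas}
Like \cite{Z26}, we follow De Silva \cite{D11} in passing to a linear limit problem. The difficulty is to show that the functions $v_R$ converge uniformly. In \cite{Z26} this takes Savin's Harnack inequality for small perturbations \cite{S07}, sliding arguments with two families of barriers, Harnack principles at the free boundary and at the nose, and their iteration to H\"older estimates. We replace all of this by two observations on the upper and lower half-relaxed limits of Barles-Perthame \cite{BP87}, which exist with no estimate at all.

First, the two limits agree in the interior. Otherwise a small square would be crossed horizontally by a path on which $v_R$ is above some level, and vertically by a path on which it is below that level. Combining the maximum principle with plane topology in this way goes back to Serrin \cite{S56}; see also \cite{G09} for viscosity solutions in two variables.

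Second, no boundary estimate is needed after that. Once reflected evenly, the upper limit is subharmonic, and the lower limit is superharmonic outside a slit. Their difference vanishes off a line, so the mean value inequality makes it vanish on the line too. The same inequality handles the slit and its tip, where the nose sits.

The remaining ingredients are borrowed. The boundary condition is checked with a perturbed test function in the sense of Evans \cite{E89}. It is built from the radial deformation of $\Psi$ that Zhang adapted from Savin \cite{S09}, with one more parameter for the slope, and it is used at a single contact point. The iteration in Lemma~\ref{lem:nondeg} is a shortened form of \cite[Lemma 5.1]{Z26}. The limit problem is solved by two classical changes of variables, in place of the boundary Harnack principle of \cite{DS16}.

Besides textbook properties of harmonic and subharmonic functions, we quote only two facts. The non-empty compact subsets of a cube form a compact space in the Hausdorff distance. In a square, every path joining the left and right sides meets every path joining the top and bottom sides (see \cite{M84}).

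\subsection{Organization of this paper}
\begin{itemize}
\item Section~\ref{sec:basis} records what we need about the equation and the shear flow.
\item Section~\ref{sec:blow} studies the two half-relaxed limits.
\item Sections~\ref{sec:schauder} and~\ref{sec:growth} prove Theorems~\ref{thm:schauder} and~\ref{thm:growth}.
\item Appendix~\ref{sec:ode} contains two one-dimensional computations.
\end{itemize}

\section{Basis on the equation and the shear flow}\label{sec:basis}
\subsection{Non-divergence form}
Let $J:=\mathfrak h'(1/g)/g^2-Tg$. Differentiation of (A2) in $T$ and in $z$ gives
\begin{equation}\label{eq:compat}
\tfrac12F_T=\mathfrak h'(1/g)\,g_T/g^2,\qquad Jg_T=\tfrac12g^2,\qquad Jg_z=-\B'.
\end{equation}
Hence $g_z=-2g_T\B'/g^2$. For $\varphi\in C^2$ and $T=|\nabla\varphi|^2$ it follows that
\begin{equation}\label{eq:nondiv}
\E[\varphi]=\operatorname{tr}(\mathbf a\,D^2\varphi)-(g+2Tg_T)\frac{\B'(\varphi)}{g^2},\qquad
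\mathbf a:=gI+2g_T\nabla\varphi\otimes\nabla\varphi .
\end{equation}
The eigenvalues of $\mathbf a$ are $g$ and $g+2Tg_T=F_T/g$, which are positive by (A4).

\subsection{Contact points}
Suppose that $\varphi\in C^2$ touches a solution $\psi$ from below at $x^*$. By this we mean that $\varphi\le\psi$ in $\overline{\Gamma^+}$ near $x^*$, with equality at $x^*$. Then:
\begin{itemize}
\item[(T1)] if $x^*\in\Gamma^+$, one has $\E[\varphi](x^*)\le0$;
\item[(T2)] if $x^*\in\Gamma\cap\{x_1>0\}$ and $\partial_2\varphi(x^*)>0$, one has $|\nabla\varphi(x^*)|\le\Lambda$.
\end{itemize}
Both conclusions are reversed for contact from above. Here (T1) follows from \eqref{eq:nondiv}. In (T2), since $\Gamma$ is a graph, $\varphi_+$ touches $\psi$ in a full neighborhood of $x^*$, so (T2) is the free boundary condition in its viscosity form. The equation and the free boundary condition for $\psi$ are used only through (T1) and (T2).

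\subsection{The shear flow and its deformation}
Define $H$ by $\Psi'=\sqrt{H(\Psi)}$, and let $g_0:=g(\Lambda^2,0)$. The next two lemmas are proved in Appendix~\ref{sec:ode}.

\begin{lemma}\label{lem:shear}
The shear flow satisfies
\[
F(H(z),z)=2\B(z),\qquad g(H(z),z)=g_0,\qquad \Psi''=\B'(\Psi)/g_0^2,\qquad H(+\infty)=V^2 .
\]
The functions $g$, $1/g$ and $g_T$ are bounded on $[0,T_0]\times[0,\infty)$. As $(T,z)\to(V^2,+\infty)$, $g$ tends to $g_0$ and $g_T$ has a finite limit.
\end{lemma}

\begin{lemma}\label{lem:deform}
There is a uniform $c_0>0$ with the following property. Fix $\beta,\gamma\in\R$. For all small $\epsilon>0$ and all $R>0$ there is an increasing $C^2$ diffeomorphism $w$ of $\R$, with $w(0)=0$, such that:
\begin{itemize}
\item[(1)] $\Lambda-w'(0)$ has the sign of $\beta$.
\item[(2)] Let $d\in C^2$ with $|\nabla d|\equiv1$, and let $\varphi=w(d)$. Wherever $0<\varphi<\sqrt{T_0}R$, one has $|\nabla\varphi|^2<T_0$ and
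\[
g\,\E[\varphi]=c_0\gamma\,\frac{\epsilon}{R}+g^2\,|\nabla\varphi|\,\Delta d,\qquad g=g(|\nabla\varphi|^2,\varphi).
\]
\item[(3)] As $\epsilon\to0$ and $R\to\infty$, uniformly for $0\le z\le\sqrt{T_0}R$,
\[
\frac{w^{-1}(z)-\Psi^{-1}(z)}{\epsilon R}=\beta t-\frac\gamma2t^2+o(1),\qquad t=\frac z{VR}.
\]
\end{itemize}
\end{lemma}

\section{Blow-down analysis}\label{sec:blow}
In this section, $\psi_k$ is an $(\epsilon_k,R_k)$-flat solution with boundary $\Gamma_k$ and nose $N_k$, and
\[
\epsilon_k\to0,\qquad R_k\to\infty,\qquad \frac{N_k(0)}{\epsilon_kR_k}\to\tau .
\]
On the compact set $\Omega_k:=\{y\in[-1,1]^2:R_ky\in\overline{\Gamma_k^+}\}$, consider the continuous function
\[
u_k(y):=\frac{R_ky_2-\Psi^{-1}(\psi_k(R_ky))}{\epsilon_kR_k}=-v_{R_k}(y).
\]
By flatness, $0\le u_k\le1$ and $[-1,1]\times[\epsilon_k,1]\subseteq\Omega_k\subseteq[-1,1]\times[0,1]$. We pass to a subsequence along which the graphs of $u_k$ converge in the Hausdorff distance to a compact set $\mathcal G$. For $y\in[-1,1]\times[0,1]$, put
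\[
\ou(y):=\max\{t:(y,t)\in\mathcal G\},\qquad \uu(y):=\min\{t:(y,t)\in\mathcal G\}.
\]
Then $\ou$ is upper semicontinuous, $\uu$ is lower semicontinuous, and $0\le\uu\le\ou\le1$. Moreover:
\begin{itemize}
\item[(H1)] If $\Omega_k\ni y^k\to y$, all limit points of $u_k(y^k)$ lie in $[\uu(y),\ou(y)]$. Each endpoint of this interval equals $\lim_{k\to\infty}u_k(y^k)$ for some such sequence.
\item[(H2)] Let $\phi$ be continuous, and let $\ou-\phi$ have a strict local maximum at $y^*$. If $f_k\in C(\Omega_k)$ and $f_k-(u_k-\phi)\to0$ uniformly, then for large $k$ the function $f_k$ has a local maximum at a point $y^k$, where $y^k\to y^*$ and $u_k(y^k)\to\ou(y^*)$. The same holds for $\uu$ and minima.
\end{itemize}
Property (H1) restates the convergence of the graphs. For (H2), maximize $f_k$ over the part of $\Omega_k$ in a small closed disc about $y^*$, and apply (H1).

Extend $\ou$ and $\uu$ evenly in $y_2$, and write
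\[
\Omega:=(-1,1)^2,\qquad\Sigma:=(-1,0)\times\{0\},\qquad\Lm:=\mu^2\partial_{11}+\partial_{22}.
\]
For functions of $y$, the words harmonic, subharmonic and superharmonic refer to $\Lm$, which is a multiple of the Laplacian in the variable $\zeta=y_1+i\mu y_2$. Mean values are taken over discs in $\zeta$.

\begin{theorem}\label{thm:limits}
The limits $\ou$ and $\uu$ have the following properties.
\begin{itemize}
\item[(1)] $(\ou-\tau)_+$ is subharmonic in $\Omega$ and vanishes on $\Sigma$.
\item[(2)] $\uu$ is superharmonic in $\Omega\setminus\overline\Sigma$.
\item[(3)] $\ou=\uu$ in $\Omega\cap\{y_2\ne0\}$.
\end{itemize}
\end{theorem}

\subsection{Maximum principles}
In the next two lemmas $\phi$ is a fixed $C^2$ function. In their proofs we drop the index $k$ from $\epsilon$, $R$, $\psi$, $\Gamma$ and $N$.

\begin{lemma}\label{lem:interior}
Let $y^*\in\Omega$ with $y_2^*>0$. If, along a subsequence, $u_k-\phi$ has local maxima at points $y^k\to y^*$, then $\Lm\phi(y^*)\ge0$. For local minima, $\Lm\phi(y^*)\le0$.
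\end{lemma}
\begin{proof}
We treat maxima; for minima the inequalities are reversed. Let $c_k=(u_k-\phi)(y^k)$ and $d(x)=x_2-\epsilon R\big(\phi(x/R)+c_k\big)$. Then $\Psi(d)$ touches $\psi$ from below at $Ry^k$. At that point, (T1), \eqref{eq:nondiv} and Lemma~\ref{lem:shear} give
\[
0\ge\E[\Psi(d)]=-\frac\epsilon R\,\Psi'(d)\operatorname{tr}(\mathbf a\,D^2\phi)+(g+2Tg_T)\,\B'(z)\Big(\frac{|\nabla d|^2}{g_0^2}-\frac1{g^2}\Big),
\]
where $z=\Psi(d)$, $T=H(z)|\nabla d|^2$ and $g=g(T,z)$. Since $\nabla d=\vec e_2+O(\epsilon)$, we have $g=g_0+O(\epsilon)$, and the last bracket is $O(\epsilon)$. Since $z/R\to Vy_2^*>0$, (A6) gives $\B'(z)=o(1/R)$. So the second term is $o(\epsilon/R)$. Finally, $\Psi'(d)\to V$ and $\mathbf a\to g_0\operatorname{diag}(1,\mu^{-2})$. Divide by $\epsilon/R$ and let $k\to\infty$.
\end{proof}

Near $\Gamma$ the factor $\B'$ is not small. There we take $d$ to be a distance function, for which no error term appears.

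\begin{lemma}\label{lem:boundary}
Let $y^*=(a,0)$ with $|a|<1$, and take extrema relative to $\{y_2\ge0\}$.
\begin{itemize}
\item[(A)] If $\ou-\phi$ has a local maximum at $y^*$ and $\ou(y^*)>\tau$, then $a\ge0$ and $\partial_2\phi(y^*)\ge0$.
\item[(B)] If $\uu-\phi$ has a local minimum at $y^*$ and $a>0$, then $\partial_2\phi(y^*)\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Step 1: A quadratic test function.} In case (A), take any $\beta>\partial_2\phi(y^*)$ and a large positive $\alpha$. In case (B), take any $\beta<\partial_2\phi(y^*)$ and a large negative $\alpha$. Let $C_1$ be the supremum of $g^2\sqrt T$ on $[0,T_0]\times[0,\infty)$, and set
\[
P(y)=\frac\alpha2(y_1-b)^2+\beta y_2-\frac\gamma2y_2^2,\qquad b=a-\frac{\partial_1\phi(y^*)}\alpha,\qquad\gamma=\frac{2C_1\alpha}{c_0}.
\]
By Taylor's formula, the extremum at $y^*$ persists, and is strict, when $\phi$ is replaced by $P$.

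\textbf{Step 2: Its perturbation.} Let $r=R/(\alpha\epsilon)$ and $d(x)=r-\operatorname{sgn}(r)\,|x-(bR,r)|$. In $[-R,R]^2$, for large $k$ and $x=Ry$, we have $|\nabla d|=1$, $\partial_2d>0$, and
\[
d=x_2-\epsilon R\,\frac\alpha2(y_1-b)^2+O(\epsilon^2R),\qquad\Delta d=-\frac{\alpha\epsilon}R\big(1+o(1)\big).
\]
Let $w$ be given by Lemma~\ref{lem:deform}. By flatness and $\Psi'(+\infty)=V$, we have $\psi(Ry)<\sqrt{T_0}R$ and $\psi(Ry)/(VR)=y_2+o(1)$ uniformly in $\Omega_k$. Hence Lemma~\ref{lem:deform}~(3) gives
\[
f_k(y):=\frac{d(Ry)-w^{-1}(\psi(Ry))}{\epsilon R}=u_k(y)-P(y)+o(1)\quad\mbox{uniformly in }\Omega_k .
\]
Let $y^k$ be the local extremum points of $f_k$ provided by (H2). The function
\[
\varphi:=w\big(d-\epsilon Rf_k(y^k)\big)
\]
touches $\psi$ at $x^k=Ry^k$, from below in case (A) and from above in case (B).

\textbf{Step 3: Location of the contact point.} If $x^k\in\Gamma^+$, then by Lemma~\ref{lem:deform}~(2),
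\[
g\,\E[\varphi](x^k)=\frac{\alpha\epsilon}R\Big(2C_1-g^2|\nabla\varphi|\big(1+o(1)\big)\Big).
\]
For large $k$ this has the sign of $\alpha$, which contradicts (T1). So $x^k\in\Gamma$.

In case (A), it follows that $x_2^k=\epsilon R\,u_k(y^k)$. This exceeds $N(0)$ for large $k$, because $u_k(y^k)\to\ou(y^*)>\tau$. Therefore $x_1^k>0$, and $a\ge0$. Now (T2) gives $w'(0)\le\Lambda$, that is, $\beta\ge0$. In case (B), $x_1^k>0$ because $a>0$, and (T2) gives $\beta\le0$. To finish, let $\beta\to\partial_2\phi(y^*)$.
\end{proof}

\subsection{Reflection}
Recall that a bounded upper semicontinuous function is subharmonic if $\Lm\phi\ge0$ at each point where a $C^2$ function $\phi$ touches it strictly from above. For a non-negative function this condition is automatic at its zeros, where $\phi$ has a local minimum.

\begin{proof}[Proof of Theorem~\ref{thm:limits} (1)--(2)]
Let $\hat u=(\ou-\tau)_+$. By (H2) and Lemma~\ref{lem:interior}, $\hat u$ is subharmonic and $\uu$ is superharmonic in $\Omega\cap\{y_2\ne0\}$.

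On the axis we use the usual device for Neumann problems. Let $\eta>0$, and suppose that $\phi$ touches $\hat u+\eta|y_2|$ from above at $y^*=(a,0)$. The even part of $\phi$ in $y_2$ does so too, so we may assume $\partial_2\phi(y^*)=0$. If $\hat u(y^*)=0$, this is incompatible with $\phi\ge\eta|y_2|$. If $\hat u(y^*)>0$, it contradicts Lemma~\ref{lem:boundary}~(A) for the test function $\phi-\eta y_2$. So no such $\phi$ exists, and $\hat u+\eta|y_2|$ is subharmonic in $\Omega$. In the same way, by Lemma~\ref{lem:boundary}~(B), $\uu-\eta|y_2|$ is superharmonic in $\Omega\setminus\overline\Sigma$. Let $\eta\to0$.

It remains to show that $\hat u=0$ on $\Sigma$. By Lemma~\ref{lem:boundary}~(A), the function $\hat u\,\chi_{\{y_2\ge0\}}$ cannot be touched from above at a point of $\Sigma$ where it is positive. It is therefore subharmonic in $\Omega\cap\{y_1<0\}$. It vanishes on half of each small disc centered at $y^*\in\Sigma$. The mean value inequality and upper semicontinuity give $\hat u(y^*)\le\frac12\hat u(y^*)$, so $\hat u(y^*)=0$.
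\end{proof}

\subsection{The crossing argument}
\begin{proof}[Proof of Theorem~\ref{thm:limits} (3)]
Suppose that $M:=\ou(y^*)>m:=\uu(y^*)$ at some $y^*\in\Omega$ with $y_2^*>0$. Put $\eta=\frac12e^{-5}(M-m)$.

\textbf{Step 1: Set-up.} Use the coordinates $y=y^*+r(\mu\xi_1,\xi_2)$, $\xi\in S:=[-1,1]^2$, in which $\Lm=r^{-2}\Delta_\xi$. By semicontinuity and (H1), we can fix $r$ so small that this square lies in $\Omega\cap\{y_2>0\}$ and
\[
m-\eta/4<u_k<M+\eta/4\quad\mbox{in }S\mbox{ for all large }k.
\]
The function $\phi(\xi)=\exp(5\xi_1-10\xi_2^2)$ satisfies
\[
\Delta\phi=(5+400\xi_2^2)\,\phi>0,\qquad\phi(0)=1,\qquad\phi\le e^5\mbox{ in }S.
\]
On the left, top and bottom sides of $S$ we have $\phi\le e^{-5}<\frac14$.

\textbf{Step 2: A path to the right side.} By (H1), choose $\xi^k\to0$ with $u_k(\xi^k)\to M$. For large $k$, the point $\xi^k$ belongs to
\[
\{\xi\in S:\ u_k+\eta\phi>M+\eta/2\}.
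\]
Let $E_k$ be its connected component in this set. Then $E_k$ is relatively open in $S$, is path connected, and misses the left, top and bottom sides. The maximum of $u_k+\eta\phi$ over $\overline{E_k}$ is attained in $E_k$, so it is a local maximum in $S$. Since $\Delta(-\eta\phi)<0$ on the compact set $S$, Lemma~\ref{lem:interior} shows that for large $k$ this point is not interior to $S$. Hence $E_k$ reaches the right side. Also,
\[
u_k>M-\eta e^5=\frac{M+m}2\quad\mbox{in }E_k .
\]

\textbf{Step 3: Contradiction.} Repeat Step 2 with $\phi(-\xi_1,\xi_2)$ and the same points $\xi^k$. We obtain a path in $\{u_k>\frac{M+m}2\}$ that joins the left and right sides of $S$. Now apply the same argument to $-u_k$, with $\xi_1$ and $\xi_2$ exchanged, starting from points where $u_k\to m$. It gives a path in $\{u_k<\frac{M+m}2\}$ that joins the top and bottom sides. Both paths exist for all large $k$, and they must meet. This is impossible.
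\end{proof}

\section{Schauder estimate}\label{sec:schauder}
In this section, we solve the limit problem and prove Theorem~\ref{thm:schauder}.

\begin{lemma}\label{lem:slit}
There is $K=K(\mu)$ with the following property. Let $0\le u\le1$ be harmonic in $\Omega\setminus\overline\Sigma$ and even in $y_2$, and let $u$ tend to $0$ at each point of $\Sigma$. Then, for some $A\in[0,K]$,
\begin{equation}\label{eq:slit}
|u(y)-A\,\sigma(y)|\le KA\,\sigma(y)\,|y|\quad\mbox{in }\overline{B_{1/2}}\setminus\overline\Sigma .
\end{equation}
\end{lemma}
\begin{proof}
Regard $\Omega$ as a rectangle in the $\zeta$-plane, and let $D=\{\xi=\xi_1+i\xi_2:\xi^2\in\Omega\}$. The map $\zeta=\xi^2$ sends $D\cap\{\xi_1>0\}$ conformally onto $\Omega\setminus\overline\Sigma$, and $\xi_1=\sigma(y)$. By odd reflection in $\xi_1$, the function $W(\xi)=u(\xi^2)$ extends harmonically to $D\setminus\{0\}$. Being bounded, it extends to $D$.

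The quotient $W/\xi_1$ is real analytic, non-negative, and even in both variables. Hence
\[
Z(X,\xi_2):=\frac{W(|X|,\xi_2)}{|X|},\qquad X\in\R^3,
\]
is smooth in the star-shaped domain $\{|X|+i\xi_2\in D\}\subseteq\R^4$, and $\nabla Z(0)=0$. It is harmonic for the Laplacian of $\R^4$, since $\Delta Z=\Delta W/|X|=0$.

Let $A=Z(0)$. The points with $|y|\le\frac12$ form a compact star-shaped subset of this domain. On it, the classical Harnack inequality and derivative estimates give $A\le CZ$ and $|D^2Z|\le CA$, with $C=C(\mu)$. Since $Z\le2$ at $\xi=\frac12$, we get $A\le2C$. By Taylor's formula, $|u/\sigma-A|\le CA|\xi|^2$. Finally, $|\xi|^2=|\zeta|\le\max\{1,\mu\}|y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schauder}]
Take $K$ from Lemma~\ref{lem:slit}, and suppose that the theorem fails for some $\delta>0$. Then there are counterexamples $\psi_k$ as in Section~\ref{sec:blow}, with $\tau=0$.

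\textbf{Step 1: The two limits coincide.} By Theorem~\ref{thm:limits}, $\ou-\uu$ is non-negative and subharmonic in $\Omega\setminus\overline\Sigma$, and it vanishes almost everywhere. By the mean value inequality it vanishes everywhere in this set. So $u:=\ou=\uu$ is harmonic there.

On $\Sigma$ we have $\ou=\uu=0$, and by upper semicontinuity $u$ tends to $0$ at each point of $\Sigma$. Thus Lemma~\ref{lem:slit} applies. It shows in particular that $\ou(y)\to0$ as $y\to0$, $y\ne0$. Since $\ou$ is subharmonic across the origin, $\ou(0)=0$. Hence $\ou=\uu=:u$ in all of $\Omega$, and \eqref{eq:slit} holds in all of $\overline{B_{1/2}}$.

\textbf{Step 2: Contradiction.} By assumption, \eqref{eq:schauder} with $A_R=-A$ fails for $\psi_k$ at some $y^k\in B_{1/2}\cap\Omega_k$. Along a subsequence $y^k\to y$, and $u_k(y^k)\to u(y)$ by (H1). Therefore $|u(y)-A\sigma(y)|\ge KA\sigma(y)|y|+\delta$, contrary to \eqref{eq:slit}.
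\end{proof}

\section{A priori growth rate of the cavity}\label{sec:growth}
In this section, $\psi$ and $h$ are as in Theorem~\ref{thm:growth}. Set
\[
U(x):=x_2-\Psi^{-1}(\psi(x)),\qquad M_R:=\max\big\{U(x):x\in\overline{\Gamma^+}\cap[-R,R]^2\big\}.
\]
Then $U\ge0$ and $M_R=o(R)$. For large $R$, the part of $\Gamma$ over $[-R,R]$ lies in $[-R,R]^2$, and $U=x_2$ on it. So its height is at most $M_R$, and $\psi$ is $(\epsilon,R)$-flat whenever $\epsilon R\ge M_R$.

\subsection{Non-degeneracy}
\begin{lemma}\label{lem:nondeg}
For large $R$ there are numbers $a_R$ and $\delta_R$, with $\liminf_{R\to\infty}a_R>0$ and $\delta_R\to0$, such that
\begin{equation}\label{eq:expansion}
\Big|\frac{U(Ry)}{M_R}-a_R\,\sigma(y)\Big|\le Ka_R\,\sigma(y)\,|y|+\delta_R\quad\mbox{for }y\in B_{1/2},\ Ry\in\overline{\Gamma^+}.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1: $M_R$ is unbounded.} Suppose that $G:=\sup U<\infty$. Then $G\ge h(1)>N(0)$. Apply Section~\ref{sec:blow} with $\psi_k=\psi$, $R_k=k$ and $\epsilon_k=G/k$, so that $\tau=N(0)/G<1$. For each fixed $x\in\Gamma^+$ we have $u_k(x/k)=U(x)/G$, and hence $\ou(0)=1$. Thus the subharmonic function $(\ou-\tau)_+$ attains its positive maximum at the origin, and it vanishes on $\Sigma$. This contradicts the strong maximum principle.

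So $M_R\to\infty$. Theorem~\ref{thm:schauder} with $\epsilon=M_R/R$ now gives \eqref{eq:expansion}, with $a_R=-A_R\ge0$ and $\delta_R\to0$. The estimate extends to $\Gamma$ by continuity.

\textbf{Step 2: From one scale to the next.} Fix $\theta=\min\{\frac1{16},\frac1{8K}\}$, and let $t\in\{\theta,\theta^2\}$. On $[-t,t]^2$ we have $K|y|\le\frac14$, and the maximum of $\sigma$ is $\sigma(t,t)=c\sqrt t$, where $c=\sigma(1,1)$. Since $(tR,tR)\in\Gamma^+$ for large $R$, \eqref{eq:expansion} yields
\begin{equation}\label{eq:two}
\tfrac34c\,a_R\sqrt t-\delta_R\le\frac{M_{tR}}{M_R}\le\tfrac54c\,a_R\sqrt t+\delta_R .
\end{equation}
Put $q(R)=M_{\theta R}/M_R$. The lower bound for $t=\theta^2$ and the upper bound for $t=\theta$ give
\[
q(\theta R)\,q(R)\ge\tfrac35\sqrt\theta\,q(R)-2\delta_R\ge2\theta\,q(R)-\theta^2
\]
for all $R$ beyond some $R_0$. Hence, for $R\ge R_0$,
\begin{equation}\label{eq:descent}
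q(R)\ge\theta\quad\Longrightarrow\quad q(\theta R)\ge\theta .
\end{equation}

\textbf{Step 3: Descent from infinity.} Let $R\ge R_0$. There is some $j\ge1$ with $q(\theta^{-j}R)\ge\theta$, since otherwise $M_{\theta^{-j}R}\ge\theta^{-j}M_R$ for all $j$, contrary to sublinear growth. Applying \eqref{eq:descent} $j$ times, we find $q(R)\ge\theta$. By \eqref{eq:two}, $\frac54c\,a_R\sqrt\theta\ge\theta-\delta_R$, which proves the lemma.
\end{proof}

\subsection{Proof of the growth rate estimate}
\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Fix a small $\eta>0$. Let $s,t\to\infty$ with $\frac12\le\frac st\le2$, and take $R=t/\eta$. The point $y=(s,h(s))/R$ satisfies
\[
\eta/2\le y_1\le2\eta,\qquad 0\le y_2\le M_R/R\to0,\qquad U(Ry)=h(s).
\]
In particular $\sigma(y)=\sqrt{s/R}\,(1+o(1))$. Since $a_R$ stays away from zero, \eqref{eq:expansion} gives
\[
\Big|\frac{h(s)}{a_RM_R\sqrt{s/R}}-1\Big|\le2K\eta+o(1).
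\]
The same bound holds for $t$, with the same $R$. Taking the quotient and then letting $\eta\to0$ proves the first assertion.

It follows that $h(2^{j+1})/h(2^j)\to\sqrt2$, so $j^{-1}\log_2h(2^j)\to\frac12$. As $h$ is monotone, $\log h(s)/\log s\to\frac12$. This is the second assertion.
\end{proof}

\appendix
\section{ODE analysis}\label{sec:ode}
\begin{proof}[Proof of Lemma~\ref{lem:shear}]
Multiply $(g\Psi')'=\B'(\Psi)/g$ by $g\Psi'$ and integrate. With the first condition in (A6), this gives $F(H(z),z)=2\B(z)$. By (A2), the density $1/g(H(z),z)$ is then a zero of $\mathfrak h$. By \eqref{eq:compat} and (A4), $\mathfrak h'\ne0$ there, so this zero is isolated. Continuity in $z$ now forces $g(H(z),z)\equiv g_0$. Thus $H=2\B/g_0^2$ and $\Psi''=\frac12H'(\Psi)=\B'(\Psi)/g_0^2$. In particular $\B$ is bounded. By (A4) and (A6),
\[
|H(z)-V^2|\le C\,|2\B(z)-F(V^2,z)|\to0\quad\mbox{as }z\to\infty .
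\]
Hence $V^2<T_0$, and $g^2=F/T\to2\B(+\infty)/V^2=g_0^2$ as $(T,z)\to(V^2,+\infty)$.

So $g$ is bounded on $I\times[0,\infty)$ for some interval $I$ about $V^2$. Since $|g_{TT}|\le C$, Taylor's formula bounds $g$ and $g_T$ on $[0,T_0]\times[0,\infty)$. Integration of (A4) gives $g^2\ge C^{-1}$. Finally, $J$ has a limit as $(T,z)\to(V^2,+\infty)$. This limit is not zero, because $Jg_T=\frac12g^2$ and $g_T$ is bounded. Therefore $g_T$ converges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deform}]
Let $c_0=V\,F_T(V^2,+\infty)>0$. For $0\le z\le\sqrt{T_0}R$, define $\widetilde H(z)$ by
\begin{equation}\label{eq:tildeH}
F\big(\widetilde H(z),z\big)=2\B(z)-2c_0V\epsilon\Big(\beta-\frac{\gamma z}{VR}\Big).
\end{equation}
Recall that $F(H,z)=2\B$, and that $H$ takes values in a compact subset of $(0,T_0)$. By (A4) and the implicit function theorem, for small $\epsilon$ there is a $C^1$ solution $\widetilde H=H+O(\epsilon)$ with values in $(0,T_0)$. Set
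\[
w^{-1}(z)=\int_0^z\widetilde H^{-1/2},
\]
and extend this function to an increasing $C^2$ diffeomorphism of $\R$. Then $w'=\sqrt{\widetilde H(w)}$ wherever $0\le w\le\sqrt{T_0}R$. Part (1) follows from (A4) and \eqref{eq:tildeH} at $z=0$.

For (2), let $p(z)=F(\widetilde H(z),z)^{1/2}$. Then $|\nabla\varphi|^2=\widetilde H(\varphi)$, $g|\nabla\varphi|=p(\varphi)$ and $g\nabla\varphi=p(\varphi)\nabla d$. Consequently
\[
g\,\E[\varphi]=p\,p'-\B'+g\,p\,\Delta d ,
\]
and $pp'-\B'=c_0\gamma\epsilon/R$ by \eqref{eq:tildeH}.

For (3), write
\[
\frac{w^{-1}(z)-\Psi^{-1}(z)}{\epsilon R}=\int_0^t\frac V\epsilon\Big(\widetilde H^{-1/2}-H^{-1/2}\Big)(VRs)\,ds .
\]
The integrand is bounded. For fixed $s>0$, the mean value theorem, \eqref{eq:tildeH} and Lemma~\ref{lem:shear} give $\epsilon^{-1}(\widetilde H-H)(VRs)\to-2V^2(\beta-\gamma s)$. So the integrand tends to $\beta-\gamma s$. By dominated convergence it does so in $L^1(0,\sqrt{T_0}/V)$, which proves (3).
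\end{proof}

\end{document}
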